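\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newcommand{\RR}{\mathbb R}
\newcommand{\cA}{\mathcal A}

\begin{document}
\title[Pairs of sign changing bound states]{A short proof of the existence of pairs of sign changing bound states of a semilinear equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Cort\'azar, Garc\'{\i}a-Huidobro and Herreros on the equation
$$\Delta u+f(u)=0,\quad x\in\RR^N,\ N\ge2.$$
If the primitive of $f$ has a positive local maximum, then for every large $k$ there are two radial bound states with exactly $k$ sign changes and with $u(0)$ beyond the highest such maximum. The proof follows the number of zeros along one interval of initial values, which is selected by minimizing an energy level.
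\end{abstract}

\maketitle

\section{Introduction and main result}

This paper concerns the number of radial solutions of
\begin{equation}\label{pde}
\Delta u+f(u)=0\quad\text{in }\RR^N,\ N\ge2,\qquad u(x)\to0\quad\text{as }|x|\to\infty .
\end{equation}
As functions of $r=|x|$, these satisfy
\begin{equation}\label{rad}
u''+\frac{N-1}{r}u'+f(u)=0\quad\text{for }r>0,\qquad u'(0)=0,\qquad \lim_{r\to\infty}u(r)=0 .
\end{equation}
A nonzero solution of \eqref{rad} will be called a bound state.

Positive bound states are constructed in \cite{bl,gst}, and infinite families of bound states in \cite{stra,bl}. One bound state for each prescribed number of zeros is obtained in \cite{jk,mtw,cgy,cdgm}. Cort\'azar, Garc\'{\i}a-Huidobro and Herreros \cite{cgh} discovered that a positive local maximum of the primitive of $f$ produces bound states in pairs. Their argument, which is also outlined in the survey \cite{h}, is the only one we know. Our purpose is to give a simpler one.

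The assumptions are those of \cite{cgh}. Let $\Omega=(\gamma_*^-,\gamma_*)$, where $-\infty\le\gamma_*^-<0<\gamma_*\le\infty$, and let $F(s)=\int_0^sf$.
\begin{enumerate}
\item[$(f_1)$] $f$ is continuous in $\Omega$, locally Lipschitz in $\Omega\setminus\{0\}$, and $f(0)=0$.
\item[$(f_2)$] For some $\delta>0$, $F(s)<0$ when $0<|s|<\delta$. At both ends of $\Omega$ the function $F$ has the same limit $F^*\le\infty$, and $F<F^*$ in $\Omega$.
\item[$(f_3)$] $F$ has a local maximum with positive value in $(\delta,\gamma_*)$.
\item[$(f_4)$] The zeros $s\in\Omega$ of $f$ with $|s|>\delta$ are finite in number, and each is a sign change.
\end{enumerate}
In addition, one of the following holds.

\smallskip
\noindent$\mathbf{(A1)}$ Finite case: $\gamma_*<\infty$, $f(\gamma_*)=0$, and $f$ is Lipschitz up to $\gamma_*$.

\smallskip
\noindent$\mathbf{(A2)}$ Infinite case: $\gamma_*=\infty$, the function $Q(s)=2NF(s)-(N-2)sf(s)$ is positive near $\gamma_*^-$, and for some $\theta\in(0,1)$
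\begin{equation}\label{sub}
\inf_{s_1,s_2\in[\theta s,s]}Q(s_2)\Bigl(\frac{s}{f(s_1)}\Bigr)^{N/2}\to\infty\quad\text{as }s\to\infty .
\end{equation}

\begin{defi}
Among the highest local maximum points of $F$ in $(0,\gamma_*)$, let $\gamma_M$ be the first. Let $\beta_*$ be the last point of $(\gamma_M,\gamma_*)$ at which $F=F(\gamma_M)$.
\end{defi}

We prove the main theorem of \cite{cgh}.

\begin{theorem}\label{main}
Let $f$ satisfy $(f_1)$--$(f_4)$ and one of $(A1)$, $(A2)$. For every sufficiently large integer $k$, problem \eqref{rad} has at least two solutions with $u(0)\in(\beta_*,\gamma_*)$ that change sign exactly $k$ times.
\end{theorem}

As in \cite{cgh}, the solutions may have compact support. We find them by shooting, that is, among the solutions $u(\cdot,\alpha)$ of
\begin{equation}\label{ivp}
u''+\frac{N-1}{r}u'+f(u)=0,\qquad u(0)=\alpha\in[\beta_*,\gamma_*),\quad u'(0)=0 .
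\end{equation}

The idea is as follows. Let $n(\alpha)$ be the number of sign changes. Let $\cA_c$ be the open set of those $\alpha$ whose solution enters the component of $\{F\le c\}$ around $0$ with energy at most $c$. The function $n$ tends to infinity at the boundary of $\cA_c$. Where $n$ jumps, either there is a bound state and the jump is by one, or $\cA_{c'}$ is nonempty for some $c'$ separated from $c$ by a critical value of $F$. If $c$ is chosen as low as possible, only the first alternative remains. The two solutions are then the first and the last point of $\{n\le k\}$ in one component of $\cA_c$.

Several ingredients come from earlier work. The passage from a local maximum of $F$ to a lower one is the central idea of \cite{cgh}, and the gain of at most one zero near a bound state goes back to \cite{mtw}. Lemma \ref{many} is a counting version of \cite[Lemma 3.1]{gst} and of its extension in \cite{cgh}. The use of Pohozaev's identity in Lemma \ref{ends} originates in \cite{ck} and follows \cite{gst,cgy,cgh}. The argument for Proposition \ref{basic}(iii) is that of \cite{cdgm}, and non-oscillation results like Lemma \ref{finite} are in \cite{cdgm,cgh}.

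The simplification has two sources. The minimal choice of $c$ replaces the inductive classification of initial values and the nested sequences of \cite{cgh}. Also, the elementary bound ``time $\le$ distance/speed'' replaces the estimates for weighted energies, both near a maximum of $F$ and in the proof of non-oscillation. No result of the papers cited is used without proof.

The paper has three further sections. Section \ref{prel} contains the estimates for \eqref{ivp}, and Section \ref{proof} the proof of Theorem \ref{main}. The Appendix deals only with a borderline case left open by the wording of $(f_4)$, in which $F$ changes sign at $\delta$ or $-\delta$ and $f$ vanishes there. The non-oscillation proof in \cite{cgh} tacitly excludes this case, since it takes $f\ne0$ at the limiting turning points. A reader who excludes it too, for instance by assuming $F(\pm\delta)<0$, does not need the Appendix.

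\section{Properties of the solutions of the initial value problem}\label{prel}

Throughout, $C$ and $\kappa$ denote positive constants that may change from line to line.

The sets $\{F\le c\}$ with $c<F^*$ are compact in $\Omega$. A \emph{critical value} is a number $F(\ell)$ with $\ell\in\Omega$ and $f(\ell)=0$. Only finitely many critical values are nonnegative. We call $c\in(0,F^*)$ \emph{regular} if it is not a critical value. For $0\le c<F^*$, let $K_c$ be the component of $\{F\le c\}$ that contains $0$.

We call $\ell=\pm\delta$ a \emph{degenerate zero} if $f(\ell)=F(\ell)=0$ and $sf(s)>0$ immediately beyond $\ell$. By $(f_2)$ and $(f_4)$, every other zero of $f$ at which $F\ge0$ is a strict local extremum of $F$. We have $f>0$ on $[\beta_*,\gamma_*)$: indeed $F>F(\gamma_M)$ on $(\beta_*,\gamma_*)$, so an extremum in $[\beta_*,\gamma_*)$ would force a local maximum higher than $F(\gamma_M)$.

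By a solution we mean a nonconstant solution of the differential equation in \eqref{ivp}, starting at some radius $r\ge 0$, whose energy
$$I=\tfrac12u'^2+F(u)$$
is initially less than $F^*$. Since $I'=-(N-1)u'^2/r$, it exists for all larger $r$, and $u,u'$ are bounded. Uniqueness holds where $u\ne0$. It also holds at a simple zero, because there $(r,I)$, as a function of $u$, solves a system that is Lipschitz in $(r,I)$. Hence a solution is unique, and depends continuously in $C^1_{\rm loc}$ on its data, before its first double zero $D\le\infty$. If $D<\infty$ we continue it by $0$.

The formula for $I'$ gives the following estimate. If during $[s,t]$ a solution crosses an interval of length $\lambda$ with speed $|u'|\ge v$, then
\begin{equation}\label{loss}
I(s)-I(t)\ge \lambda v/t .
\end{equation}

\begin{proposition}\label{basic}
Let $u$ be a solution.
\begin{enumerate}
\item[(i)] Before $D$, $u''\ne0$ at each critical point of $u$, and $I$ is strictly decreasing.
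\item[(ii)] Between two simple zeros $|u|$ reaches $\delta$, so simple zeros do not accumulate. A crossing of $\pm[\delta/4,\delta/2]$ with $I\ge0$ that ends at radius $t$ lasts at most $C$ and lowers $I$ by at least $\kappa/t$.
\item[(iii)] $L=\lim_{r\to\infty}I(r)$ is a critical value. If $u(r)\to\ell$, then $f(\ell)=0$ and $L=F(\ell)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) follows from uniqueness. For (ii), note that $I\ge0$ at and before any zero, and that $u'^2\ge2|F(u)|>0$ when $I\ge0$ and $0<|u|<\delta$; then use \eqref{loss}. For (iii), since $\int^\infty u'^2\,dr/r<\infty$, we have $\int_j^{j+1}u'^2\to0$ along a sequence of integers $j$. As $u''$ is bounded, $u'\to0$ uniformly on these intervals, and we may assume that $u(j)$ tends to some $\ell$. Then $L=F(\ell)$, and integrating the equation over $[j,j+1]$ gives $f(\ell)=0$.
\end{proof}

We write $I(r,\alpha)$ and $L(\alpha)$ for the quantities attached to $u(\cdot,\alpha)$, and $n(\alpha)\le\infty$ for its number of simple zeros. These zeros are its sign changes. They persist under perturbation, so $n$ is lower semicontinuous.

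\begin{defi}
For regular $c$, let
$$\cA_c=\{\alpha\in[\beta_*,\gamma_*):\ u(r,\alpha)\in K_c\text{ and }I(r,\alpha)\le c\text{ for some }r\}.$$
For $\alpha\in\cA_c$, let $R_c(\alpha)$ be the first radius at which $I(\cdot,\alpha)\le c$.
\end{defi}

Once $I\le c$, a solution stays in one component of $\{F\le c\}$. Thus $u(r,\alpha)\in K_c$ for all $r\ge R_c(\alpha)$. By Proposition \ref{basic}(i) we also have $I<c$ at some such $r<D$, so $\cA_c$ is open in $[\beta_*,\gamma_*)$. The initial value of a bound state belongs to every $\cA_c$.

Our first lemma says that a solution which enters $K_c$ late has many zeros.

\begin{lemma}\label{many}
Let $c$ be regular. There is $\kappa>0$ such that any solution with $u(R)\in K_c$ and $I(R)=c$, where $R>0$, has at least $\kappa R-1$ simple zeros in $[R,\infty)$.
\end{lemma}

\begin{proof}
Choose $c'\in(0,c)$ so that $[c',c]$ contains no critical value. Then $sf(s)>0$ whenever $s\in K_c$ and $F(s)\ge c'$; otherwise $F$ would have a critical value in $[c',c]$ at $s$ or between $0$ and $s$. By Proposition \ref{basic}(iii), $I(R')=c'$ for some $R'>R$.

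At a critical point of $u$ in $[R,R']$ we have $F(u)=I\ge c'$, so this point is a strict local maximum of $|u|$. Therefore, if $u$ has $m$ zeros in $[R,R']$, it consists there of at most $2(m+1)$ monotone pieces. As $u\in K_c$ and $|u'|\le C$,
$$c-c'=(N-1)\int_R^{R'}\frac{u'^2}{r}\,dr\le\frac CR\int_R^{R'}|u'|\,dr\le\frac{C(m+1)}{R}.\qedhere$$
\end{proof}

Next we bound the energy needed to leave a maximum of $F$ without falling below its level.

\begin{lemma}\label{top}
Let $c=F(\ell)$, and assume that $F(\sigma)<c$ for $0<|\sigma-\ell|\le\eta$. There is $\kappa>0$ with the following property. If a solution satisfies $|u(r)-\ell|\le\eta/2$, and at some $t>r$ it satisfies $|u(t)-\ell|=\eta$ and $I(t)\ge c$, then
$$I(r)\ge c+\frac{\kappa}{1+r}.$$
\end{lemma}

\begin{proof}
Take the first such $t$. On $[r,t)$ we have $I>c\ge F(u)$, so $u$ is monotone. Let $s\in[r,t)$ be the last radius with $|u(s)-\ell|=\eta/2$. On $[s,t]$ the speed is at least a constant $v>0$ that depends only on $F,\ell,\eta$. Hence $t-s\le\eta/(2v)$, and \eqref{loss} gives $I(s)-c\ge v\eta/(2t)$.

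It follows that on $[r,s]$ the speed is at least $\sqrt{v\eta/t}$, while the distance covered is at most $\eta$. So
$$s-r\le\sqrt{\eta t/v}\le t/2+\eta/(2v).$$
Adding the two bounds for the times, we get $t\le2(r+\eta/v)$. Since $I(r)-c\ge v\eta/(2t)$, the lemma follows.
\end{proof}

A similar comparison of time and loss excludes oscillation.

\begin{lemma}\label{finite}
If $n(\alpha)=\infty$, then $L(\alpha)=0$ and $f$ has a degenerate zero.
\end{lemma}

\begin{proof}
Let $n(\alpha)=\infty$, so that $I>L\ge0$ for all $r$, and write $K_L=[p,q]$. Neither $p$ nor $q$ is a strict local extremum of $F$. So if the conclusion fails, then $f(p)<0<f(q)$.

As $I\downarrow L$, for large $r$ the solution is confined to an arbitrarily small neighborhood of $[p,q]$. Since also $u'/r\to0$, the equation gives $u''\le-\kappa$ when $u>q$ and $u''\ge\kappa$ when $u<p$. Thus each excursion outside $[p,q]$ lasts at most $C$. Inside $[p,q]$ the speed is at least $w:=\sqrt{I-L}>0$, so $u$ crosses $[p,q]$ monotonically, up and down in turn.

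Let $[s_i,t_i]$ be the successive upward crossings of $[\delta/4,\delta/2]$. Between $t_{i-1}$ and $s_i$, the solution makes two excursions and covers a distance of at most $2(q-p)$ inside $[p,q]$. As $w$ is decreasing and bounded, Proposition \ref{basic}(ii) yields
$$t_i-t_{i-1}\le \frac{C}{w(s_i)},\qquad \frac{\kappa}{t_i}\le w(s_i)^2-w(t_i)^2 .$$
Multiplying these inequalities, we obtain
$$1-\frac{t_{i-1}}{t_i}\le C\bigl(w(s_i)-w(t_i)\bigr).$$
The right side is summable. Hence $\prod t_{i-1}/t_i>0$ and the $t_i$ are bounded, a contradiction.
\end{proof}

We say that $\bar\alpha$ is a \emph{threshold} if $n>n(\bar\alpha)$ on some open interval $V$ that has $\bar\alpha$ as an endpoint.

\begin{lemma}\label{jump}
If $\bar\alpha\in[\beta_*,\gamma_*)$ is a threshold, then one of the following holds.
\begin{enumerate}
\item[(a)] $u(\cdot,\bar\alpha)$ is a bound state, and $n(\alpha)=n(\bar\alpha)+1$ for $\alpha\in V$ near $\bar\alpha$.
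\item[(b)] $L(\bar\alpha)>0$, and $\cA_{c'}\neq\emptyset$ for some regular $c'<L(\bar\alpha)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bar u=u(\cdot,\bar\alpha)$, let $D\le\infty$ be its first double zero, and put $c=L(\bar\alpha)$. We consider only radii $r\in(0,D)$ beyond all simple zeros of $\bar u$. For each such $r$, and for $\alpha\in V$ close enough to $\bar\alpha$,
\begin{equation}\label{more}
u=u(\cdot,\alpha)\text{ has exactly $n(\bar\alpha)$ zeros in $(0,r]$, and a simple zero after $r$.}
\end{equation}
In particular $I(r,\alpha)>0$, and so $c\ge0$.

Suppose that $|\bar u|$ had a local minimum at one of these radii. By Proposition \ref{basic}(i), $|u|$ would have a strict local minimum at a nearby radius $t$. After $t$ we would have $F(u)\le I<F(u(t))$, so $u$ could never return to the value $u(t)$, contrary to \eqref{more}. Therefore $\bar u$ is eventually monotone. It converges to a zero $\ell$ of $f$ with $F(\ell)=c$.

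This zero is not degenerate (if $f$ has degenerate zeros, see Lemma \ref{app1}). Nor is it a strict local minimum of $F$: in that case $\ell\ne0$, and for $\alpha$ near $\bar\alpha$ the energy would confine $u$ to a small neighborhood of $\ell$, contrary to \eqref{more}. So $\ell$ is a strict local maximum. Take $\eta$ and $\kappa$ as in Lemma \ref{top}, with $\eta<|\ell|$ if $\ell\ne0$.

There is $r<D$ such that
$$|\bar u(r)-\ell|<\eta/2,\qquad I(r,\bar\alpha)<c+\frac\kappa{1+r}.$$
This is clear if $D<\infty$. If $D=\infty$ and there were no such $r$, then $\bar u'^2\ge2\kappa/(1+r)$ for all large $r$, and $\bar u$ would be unbounded. The same two inequalities hold for $\alpha$ near $\bar\alpha$. By Lemma \ref{top}, after $r$ the solution $u$ can reach $\ell\pm\eta$ only with $I<c$.

If $\ell\ne0$, then $u$ must reach $\ell\pm\eta$ before its next zero. At that zero $0<I<c$, which gives (b). If $\ell=0$, then $c=0$ and $\bar u$ is a bound state. After $r$, as long as $I>0$, the solution $u$ stays in $(-\eta,\eta)$, where $F\le0$, and so is monotone. Hence it has only one simple zero after $r$, which gives (a).
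\end{proof}

\section{Proof of the main result}\label{proof}

We need one more lemma. It is the only place where $(A1)$ or $(A2)$ is used.

\begin{lemma}\label{ends}
Let $c$ be regular, and let $b\in[\beta_*,\gamma_*]\setminus\cA_c$. If $\alpha\to b$ within $\cA_c$, then $R_c(\alpha)\to\infty$ and $n(\alpha)\to\infty$.
\end{lemma}

\begin{proof}
By Lemma \ref{many} it is enough to show that $R=R_c(\alpha)\to\infty$. If $b<\gamma_*$, then $u(\cdot,b)$ has no double zero, because $b\notin\cA_c$. If $R$ stayed bounded along a sequence, continuous dependence would give $b\in\cA_c$. If $b=\gamma_*<\infty$, then $u(\cdot,\alpha)\to\gamma_*\notin K_c$ locally uniformly, and again $R\to\infty$.

Now let $b=\gamma_*=\infty$. The Pohozaev function
$$E=2r^NI+(N-2)r^{N-1}uu'\quad\text{satisfies}\quad E'=r^{N-1}Q(u).$$
By $(A2)$, $Q$ is positive near both ends of $\Omega$, hence bounded below. For large $\alpha$, the solution decreases from $\alpha$ to $\theta\alpha$ on an interval $[0,\rho]$ with $\rho<R$. There $|u'|\le r\max_{[\theta\alpha,\alpha]}f/N$, so that $\rho^2\ge2N(1-\theta)\alpha/\max_{[\theta\alpha,\alpha]}f$. By \eqref{sub},
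$$E(\rho)\ge\frac{\rho^N}N\min_{[\theta\alpha,\alpha]}Q\to\infty .$$
On the other hand, $u(R)$ and $u'(R)$ are bounded independently of $\alpha$. Therefore
$$E(\rho)\le E(R)+CR^N\le C(R^N+R^{N-1}),$$
and $R\to\infty$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
If a regular $c$ exceeds all critical values, then $\{F\le c\}=K_c$, and $\cA_c=[\beta_*,\gamma_*)$ by Proposition \ref{basic}(iii). So among the regular $c$ with $\cA_c\ne\emptyset$ we may fix one for which \emph{the number of critical values in $(0,c)$ is least}. If $\bar\alpha\in\cA_c$, then $L(\bar\alpha)$ is a critical value below $c$, and alternative (b) of Lemma \ref{jump} would contradict this choice. Hence every threshold in $\cA_c$ satisfies (a).

By Lemma \ref{finite} (or Lemma \ref{app2}, if $f$ has degenerate zeros), there is $\alpha_0\in\cA_c$ with $n(\alpha_0)<\infty$. Let $a<b$ be the endpoints of the component of $\cA_c$ containing $\alpha_0$, and let $k>n(\alpha_0)$. Since $b\notin\cA_c$, Lemma \ref{ends} and the lower semicontinuity of $n$ show that
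$$\alpha^+=\max\{\alpha\in[\alpha_0,b):\ n(\alpha)\le k\}$$
exists. As $n>k$ on $(\alpha^+,b)$, it is a threshold. By (a), $u(\cdot,\alpha^+)$ is a bound state and $n(\alpha^+)+1>k$. Thus $n(\alpha^+)=k$, and $\alpha^+>\alpha_0$.

Now $\alpha^+$ belongs to $\cA_{c'}$ for every regular $c'$, however small. By the choice of $c$, there is no critical value in $(0,c)$, and so $c<F(\gamma_M)$. The solution $u(\cdot,\beta_*)$ has energy less than $F(\gamma_M)$ for $r>0$. It therefore stays above $\gamma_M$ and never enters $K_c$. Thus $\beta_*\notin\cA_c$, and consequently $a\notin\cA_c$. The argument of the previous paragraph now applies to
$$\alpha^-=\min\{\alpha\in(a,\alpha_0]:\ n(\alpha)\le k\}.$$
We obtain two bound states with exactly $k$ sign changes, whose initial values satisfy $\beta_*<\alpha^-<\alpha_0<\alpha^+<\gamma_*$.
\end{proof}

\section{Appendix}

Here we prove the two facts that were needed above only when $f$ has a degenerate zero. Neither proof uses Lemma \ref{jump} or Theorem \ref{main}.

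\begin{lemma}\label{app1}
If $\bar\alpha$ is a threshold, then $\bar u=u(\cdot,\bar\alpha)$ does not converge to a degenerate zero.
\end{lemma}

\begin{proof}
Suppose that $\bar u\to\delta$ and that $\delta$ is degenerate; the case of $-\delta$ is symmetric. Take $\eta>0$ with $f>0$ on $(\delta,\delta+\eta]$. Take $r_0\ge1$ such that $\delta/2<\bar u<\delta+\eta$ on $[r_0,\infty)$ and $I(r_0,\bar\alpha)<F(\delta+\eta)$.

For $\alpha\in V$ near $\bar\alpha$, the solution $u=u(\cdot,\alpha)$ stays below $\delta+\eta$ after $r_0$, and it has a further simple zero. On its way there it first crosses $\delta/2$, transversally, at a radius $t=t(\alpha)>r_0$. This radius is continuous in $\alpha$ and tends to infinity as $\alpha\to\bar\alpha$. Since $u$ goes on to cross $[\delta/4,\delta/2]$, Proposition \ref{basic}(ii) gives
\begin{equation}\label{lower}
I\ge\kappa/t\quad\text{on }[r_0,t].
\end{equation}
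On $[r_0,t]$, all critical points of $u$ lie above $\delta$ and are maxima, so there is at most one. Below $\delta$ the speed is at least $\sqrt{\kappa/t}$. Hence $u>\delta$ except on an initial and a final interval of length $O(\sqrt t)$. For large $t$, therefore, $u>\delta$ on $[t/4,3t/4]$, and $r^{N-1}u'$ decreases there.

Let $r\in[t/2,t/2+1]$. If $u'(r)\ge0$, then $u'\ge u'(r)$ on $[t/4,r]$. If $u'(r)<0$, then $u'\le(2/3)^{N-1}u'(r)$ on $[r,3t/4]$. As $u$ is bounded, $|u'(r)|\le C/t$ in both cases. We integrate the equation over $[t/2,t/2+1]$ and use that $f$ is Lipschitz near $\delta$. This gives
$$f(m)\le C/t,\qquad\text{where } m=m(\alpha)=u(t/2,\alpha)>\delta .$$

The function $m$ is continuous. It tends to $\delta$ as $\alpha\to\bar\alpha$, because $F(m)\le I(t/2,\alpha)\to0$. By the intermediate value theorem, we can let $\alpha\to\bar\alpha$ along a sequence for which $f(m)=\max_{[\delta,m]}f$. Along it $F(m)\le(m-\delta)f(m)=o(1/t)$. Thus $I(t/2)=o(1/t)$, contrary to \eqref{lower}.
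\end{proof}

\begin{lemma}\label{app2}
If $\cA_c\ne\emptyset$, then $n$ is finite at some point of $\cA_c$.
\end{lemma}

\begin{proof}
Suppose that $n=\infty$ on $\cA_c$. By Lemma \ref{finite}, all these solutions have $I>0$ and $L=0$. So $\cA_c$ does not change when $c$ is lowered, and we may assume that $(0,c]$ contains no critical value. Fix $\alpha_0\in\cA_c$ and a large $R$. We shall match, at radius $R$, one of these solutions with a solution that has a last zero.

For $0<e\le c$ write $K_e=[p(e),q(e)]$. On the set
$$W=\{(u,v):\ u\in K_c,\ 0<v^2/2+F(u)\le c\}$$
we use as coordinates the energy $e$ and an angle $\psi$ modulo $2\pi$. The angle is defined by $\sin\psi=u/q(e)$ for $u\ge0$, by $\sin\psi=u/|p(e)|$ for $u\le0$, and by requiring that $\cos\psi$ have the sign of $v$. Along a solution, $\psi$ increases through $\pi\mathbb Z$ exactly at the zeros. By Proposition \ref{basic}(ii), a solution with $I(r)>0$ has
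\begin{equation}\label{few}
\text{at most $1+CTI(r)$ simple zeros in $[r,T]$.}
\end{equation}

\emph{Step 1: solutions with a last zero.} Take $\kappa$ from Lemma \ref{top} with $\ell=0$ and $\eta=\delta/2$. Put $T=\Lambda R$ and $G=[R,T]\times(0,\kappa/(1+T))$. For $g=(\rho,e)\in G$, let $w_g$ be the solution with $w_g(\rho)=0$ and $w_g'(\rho)=\sqrt{2e}$. By Lemma \ref{top}, $\rho$ is its last zero. We claim that if $\Lambda$ is large, independently of $R$, then some $w_g$, followed backwards, attains the energy $c$ at a radius $\ge R$.

Otherwise $g\mapsto(w_g(R),R^{N-1}w_g'(R))$ is an injective map of $G$ into a set of area $R^{N-1}|W|$. The flow in the variables $(u,r^{N-1}u')$ preserves area, so the Jacobian of this map has the same modulus as when $R=\rho$, namely $\rho^{N-1}$. Hence
$$R^{N-1}|W|\ge\iint_G\rho^{N-1}\,d\rho\,de\ge\frac{\kappa(\Lambda^N-1)}{2N\Lambda}R^{N-1},$$
which is false for large $\Lambda$. If $f$ is not $C^1$, the first inequality follows by approximating $f$ with smooth functions. On a compact subset of $G$ the corresponding maps converge uniformly. They are eventually injective, since otherwise some $w_g$ would have a zero after $\rho$.

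\emph{Step 2: two paths in $W$.} Let $\varepsilon=I(R,\alpha_0)$, which tends to $0$ as $R\to\infty$. By Lemma \ref{ends}, in the component of $\cA_c$ containing $\alpha_0$ there is a first $\alpha_1>\alpha_0$ with $I(R,\alpha_1)=c/2$. For $\alpha\in[\alpha_0,\alpha_1]$, the point $(u,u')(R,\alpha)$ lies in $W$. Let $\varphi(\alpha)$ be the value of its angle in $[\pi j,\pi(j+1))$, where $j$ is the number of zeros in $(0,R]$. Then $\varphi$ is continuous and nonnegative. Applying \eqref{few} with $T=R$ and with $r$ fixed but arbitrarily large, we find $\varphi(\alpha_0)=o(R)$.

Choose $(R,e_0)\in G$ with $e_0<\min_{[\alpha_0,\alpha_1]}I(R,\cdot)$. Move from it along a segment in $G$ towards the point found in Step 1, and stop when the energy of $w_g$ at $R$ first equals $c$. Parametrize this path by $s\in[0,1]$. Let $e(s)$ be the energy of $w_g$ at $R$, and let $\chi(s)$ be the total change of $\psi$ along $w_g$ on $[R,\rho]$. Both are continuous, and the angle of $w_g$ at $R$ is $-\chi(s)$ modulo $2\pi$. By \eqref{few} and Lemma \ref{many},
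$$\chi(s)=o(R)\ \text{ if }e(s)=\varepsilon,\qquad \chi(s)\ge\kappa R-2\pi\ \text{ if }e(s)=c/2,$$
uniformly in $s$.

\emph{Step 3: matching.} For large $R$ we can therefore choose $M\in2\pi\mathbb Z$ such that the map
$$\Phi(s,\alpha)=\bigl(e(s)-I(R,\alpha),\ \varphi(\alpha)+\chi(s)-M\bigr)$$
behaves as follows on the boundary of $[0,1]\times[\alpha_0,\alpha_1]$. Its first component is negative for $s=0$ and positive for $s=1$. Where the first component vanishes, the second is negative for $\alpha=\alpha_0$ and positive for $\alpha=\alpha_1$. So $\Phi$ winds once around the origin along the boundary, and it has a zero in the rectangle. At this zero, $u(\cdot,\alpha)$ and $w_g$ have the same data at $R$. Hence they coincide, and $n(\alpha)<\infty$, a contradiction.
\end{proof}

\end{document}
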